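# Bayesian Games without Communication Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the existence of communication equilibria in Bayesian games with standard Borel type spaces, an arbitrary common prior, compact metric action sets, and bounded payoffs that are continuous in the actions. We construct a three-player game of this kind in which no Borel mediator makes truthful reporting and obedience an equilibrium, even when null sets of types are ignored. The same game has a *universally measurable* communication equilibrium exactly when there is a universally measurable finitely additive probability on $\mathbb N$ that vanishes on singletons. On the positive side, every game in the class has Borel approximate equilibria, and a medial limit turns them into an exact universally measurable one. Hence general existence is false for Borel mediators and independent of ZFC for universally measurable mediators.

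## 1 Introduction

Games in which private information ranges over a continuum are a basic model in economics. Their Bayesian equilibria exist when the prior is absolutely continuous with respect to the product of its marginals (Milgrom and Weber 1985; Balder 1988). This hypothesis already fails when two players observe a common continuous signal, and it cannot be dropped. Simon (2003) gave a game with no measurable Bayesian equilibrium. Hellman (2014) and Simon and Tomkowicz (2018) obtained similar results for approximate equilibria.

A natural response is to give the players more ways to coordinate. Cotter (1991a) studied correlated equilibria for general information structures. Stinchcombe (2011) refuted the main step of Cotter's existence argument and proposed another one based on nonstandard analysis. Khan et al. (2026) obtain general existence by admitting finitely additive strategies. Bergemann et al. (2024) prove that belief-invariant Bayes correlated equilibria exist for finite base games. In that notion, however, the mediator *knows* the types and only needs to be obeyed.

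A mediator who does not know the types has to ask for them. This leads to *communication equilibrium* (Myerson 1982; Forges 1986; see Cotter 1991b for large type spaces). By the revelation principle, this notion covers equilibrium play after any communication protocol. Kadan et al. (2017) give sufficient conditions for the existence of optimal mechanisms in a related setting. To our knowledge, it has remained open whether a communication equilibrium exists for every prior. The counterexamples above do not decide this, since they concern unmediated play. The usual weak compactness argument does not decide it either. A limit taken under the prior says nothing about profiles of false reports, and these can follow uncountably many mutually singular laws.

In this paper we answer the question negatively. We construct a three-player game with no Borel communication equilibrium (Theorem 5.3). The payoffs force any mediator, through its answers to false reports, to compute a finitely additive measure on $\mathbb N$ that vanishes on finite sets. No such nonzero bounded measure is Borel.

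We also determine what happens when the requirements are relaxed. Borel approximate equilibria always exist (Theorem 3.1). If there is a medial limit, so do exact universally measurable equilibria (Theorem 3.2). Our game shows that the latter conclusion cannot be proved in ZFC (Theorem 5.4 and Corollary 5.5).

The construction borrows several ideas. We use the convergence of iterated expectations to a common opinion (Aumann 1976; Samet 1998), side bets on the opponent's type (Crémer and McLean 1988), and rounding with shared random thresholds (see Holenstein 2009). We also use a linearity test in the style of Blum et al. (1993). Non-amenability was used in Bayesian games by Simon and Tomkowicz (2018).

## 2 Fundamentals and Background

This section collects the facts from analysis and set theory that the proofs need.

### 2.1 Measure theory

For a standard Borel space $Z$, let $\Delta(Z)$ be the standard Borel space of its probability measures. A map on $Z$ is *universally measurable* (u.m.) if it is measurable for the completion of every element of $\Delta(Z)$. Such maps are closed under composition and satisfy Fubini's theorem. Integrating out one variable of a bounded u.m. function gives a u.m. function (Bertsekas and Shreve 1978, Ch. 7).

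The following is the alternating projection theorem of von Neumann (1950), stated for conditional expectations.

**Proposition 2.1.** *Let $\mathcal F_1,\mathcal F_2$ be sub-$\sigma$-algebras of a probability space, each containing the null sets, and let $P_i=\mathbb E[\,\cdot\mid\mathcal F_i]$. Then $(P_2P_1)^nf\to\mathbb E[f\mid\mathcal F_1\cap\mathcal F_2]$ in $L^2$ for every $f\in L^2$.*

Let $\mathbb N=\{1,2,\dots\}$. Let $\mathbb F$ be the free group on $g_1,g_2,g_3$, with identity $g_0$. It acts by shifts on $R=([0,1]^{\mathbb N})^{\mathbb F}$, preserving the product Lebesgue measure $m$. For $r\in R$ we write $(r_k)_{k\in\mathbb N}$ for the entry of $r$ at $g_0$. The next inequality is the well-known spectral gap of this action.

**Proposition 2.2.** *For $f\in L^2(m)$, $\ \|f-\int f\,dm\|^2\le\sum_{l=1}^3\|f-f\circ g_l\|^2$.*

*Proof.* Fix an orthonormal basis of $L^2([0,1]^{\mathbb N})$ containing $1$. Finite products of its elements, in distinct coordinates, form an orthonormal basis of $L^2(m)$. The group permutes the nonconstant products freely, because no element other than $g_0$ preserves a nonempty finite subset of $\mathbb F$. So the functions of mean zero carry a multiple of the regular representation. There $\sum_{l=1}^3(g_l+g_l^{-1})$ has norm $2\sqrt5$ (Kesten 1959), and $6-2\sqrt5>1$. □

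### 2.2 Means and medial limits

Let $C$ be the compact group of subsets of $\mathbb N$, with symmetric difference written $+$. *Uniform* refers to its Haar measure. Put $\chi_k(y)=-1$ if $k\in y$ and $\chi_k(y)=1$ otherwise. By a *mean* we understand a finitely additive probability $\nu:C\to[0,1]$ that vanishes on singletons. We include a proof of two classical facts.

**Proposition 2.3.** *(i) No mean is Borel. (ii) Suppose that $\nu:C\to\mathbb R$ is bounded and finitely additive, vanishes on singletons, and has $\nu(\mathbb N)>0$. If $\nu$ is Borel (resp. u.m.), then there is a Borel (resp. u.m.) mean.*

*Proof.* (i) A mean is invariant under finite changes. If it is Borel, it equals a constant $c$ on a comeager set, by the topological zero-one law (Kechris 1995, 8.47). For $k=2,3$, the maps that send a $k$-coloring of $\mathbb N$ to its color classes are continuous and open. Hence some $k$-coloring has all its classes in that comeager set. This gives $2c=3c=1$, which is absurd.

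(ii) The positive part $\nu^+(I)=\sup_{J\subseteq I}\nu(J)$ is finitely additive and vanishes on singletons. Choose $J_n$ with $\nu(J_n)>\nu^+(\mathbb N)-1/n$. Then $0\le\nu^+(I)-\nu(I\cap J_n)<1/n$ for all $I$. So $\nu^+$ is Borel (resp. u.m.), and we normalize it. □

A *medial limit* is a positive linear functional $\operatorname{Lim}$ on $\ell^\infty$ that extends the ordinary limit and has the following property. For every uniformly bounded sequence of Borel functions $f_n$ on a standard Borel space $Z$, the function $\operatorname{Lim}_nf_n$ is u.m., and $\int\operatorname{Lim}_nf_n\,dP=\operatorname{Lim}_n\int f_n\,dP$ for all $P\in\Delta(Z)$.

**Theorem 2.1.** *(i) The continuum hypothesis implies that a medial limit exists* (Mokobodzki, see Meyer 1973; Christensen 1974). *(ii) If ZFC is consistent, then so is ZFC together with "there is no u.m. mean"* (Larson 2009).

## 3 Communication Equilibria

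In this section we fix the model and prove the two existence results.

### 3.1 The model

**Definition 3.1.** *A* game *has finitely many players. Each player $i$ has a standard Borel type space $T_i$, a compact metric action space $A_i$, and a bounded Borel payoff $u_i:T\times A\to\mathbb R$ that is continuous on $A$ for each fixed $t$. Here $T=\prod_iT_i$ and $A=\prod_iA_i$. Types are drawn from a prior $p\in\Delta(T)$.*

**Definition 3.2.** *A* mediator *is a Borel or u.m. map $\mu:T\to\Delta(A)$. A* deviation *of player $i$ is a pair of Borel maps $\varphi:T_i\to T_i$ and $\delta:T_i\times A_i\to A_i$. Its payoff is*

$$\int_T\int_A u_i\big(t,\delta(t_i,a_i),a_{-i}\big)\ \mu(\varphi(t_i),t_{-i})(da)\ p(dt).$$

*Let $V_i(\mu)$ be this payoff for $\varphi(t_i)=t_i$ and $\delta(t_i,a_i)=a_i$. The mediator is an* $\varepsilon$-equilibrium *if no deviation of any player $i$ pays more than $V_i(\mu)+\varepsilon$. It is a* communication equilibrium *if this holds with $\varepsilon=0$.*

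Thus a player reports $\varphi(t_i)$, privately receives a recommendation $a_i$, and plays $\delta(t_i,a_i)$. By Fubini's theorem, private randomization gives a deviator nothing more. The conditions are ex ante, so they ask nothing of null sets of types.

**Definition 3.3.** *A* correlated equilibrium *consists of a probability space $\Omega$ independent of the types, sub-$\sigma$-algebras $\mathcal A_i$, and $\mathcal A_i\otimes\mathcal B(T_i)$-measurable strategies $f_i:\Omega\times T_i\to A_i$, such that no player gains by switching to another such strategy.*

This includes Bayesian equilibria in behavior strategies. A correlated equilibrium yields a Borel communication equilibrium: let $\mu(t)$ be the law of $(f_i(\cdot,t_i))_i$. Indeed, a deviation $(\varphi,\delta)$ amounts to the strategy $\delta(t_i,f_i(\omega,\varphi(t_i)))$.

### 3.2 Existence results

The next proof applies, type by type, the tree construction for swap regret of Dagan et al. (2024) and Peng and Rubinstein (2024).

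**Theorem 3.1.** *Every game has a Borel $\varepsilon$-equilibrium for every $\varepsilon>0$.*

*Proof.* Assume $|u_i|\le1$. By dominated convergence, rounding a deviator's action to a sufficiently fine finite net changes the payoff by at most $\varepsilon$, uniformly over mediators and deviations. So we may assume that the $A_i$ are finite.

For $M$ large, the exponential weights rule chooses $\mathbf x^s\in\Delta(A_i)$ continuously from $\mathbf v^1,\dots,\mathbf v^{s-1}\in[-1,1]^{A_i}$ so that

$$\frac1M\sum_{s\le M}\langle\mathbf x^s,\mathbf v^s\rangle\ \ge\ \max_{a_i}\frac1M\sum_{s\le M}\mathbf v^s(a_i)-\varepsilon$$

(Cesa-Bianchi and Lugosi 2006, Ch. 2). Consider the tree of words of length at most $N$ over $\{1,\dots,M\}$. We attach payoff vectors $\mathbf v_i^z(t_i)$ to all words $z$, and mixed actions $\mathbf x_i^z(t_i)$ to the nonempty ones.

- At a leaf $z$, each player uses the average of his strategies at the $N$ nonempty prefixes of $z$. The vector $\mathbf v_i^z(t_i)$ lists the conditional expected payoffs of the actions of type $t_i$ against these averages.
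- At an inner node, $\mathbf v_i^z$ is the average over the children.
- $\mathbf x_i^{zs}(t_i)$ is the output of the rule on $\mathbf v_i^{z1}(t_i),\dots,\mathbf v_i^{z(s-1)}(t_i)$.

Visiting the leaves in lexicographic order shows that this defines Borel maps.

The mediator draws a uniform leaf $z$ and independent uniform lengths $h_i\in\{1,\dots,N\}$. It then draws the recommendations independently, that of $i$ from $\mathbf x_i^{z|h_i}$ at the reported type. Put $b_h=\mathbb E\max_{a_i}\mathbf v_i^{z|h}(t_i)(a_i)$. Even a deviator who is told $z|h_i$ earns at most $\frac1N\sum_{h=1}^Nb_h$. By the displayed inequality, compliance earns at least $\frac1N\sum_{h=1}^Nb_{h-1}-\varepsilon$. The gain is at most $2/N+\varepsilon$, which can be made arbitrarily small. □

**Theorem 3.2.** *If a medial limit exists, every game has a u.m. communication equilibrium.*

*Proof.* Assume $|u_i|\le 1$, and let $\mu_n$ be a Borel $1/n$-equilibrium. Define $\mu(t)$ by $\int f\,d\mu(t)=\operatorname{Lim}_n\int f\,d\mu_n(t)$ for continuous $f:A\to\mathbb R$. Then $\mu$ is u.m. For any fixed reporting map, $\operatorname{Lim}$ commutes with the expectation of any bounded Borel function of $(t,a)$ that is continuous in $a$. In particular $V_i(\mu)=\operatorname{Lim}_nV_i(\mu_n)$.

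Take a deviation $(\varphi,\delta)$. By rounding, we may assume that $\delta$ has a finite range $F$. Give $T_i$ a compact metric topology that generates its Borel sets. By the theorems of Lusin and Tietze, some continuous $\delta':T_i\times A_i\to\Delta(F)$ equals the point mass at $\delta$ outside a set of probability at most $\varepsilon$, under the law of $(t_i,a_i)$ induced by $\mu$ and $\varphi$. The randomized deviation $(\varphi,\delta')$ has a payoff integrand that is continuous in $a$. So it pays at most $\operatorname{Lim}_n(V_i(\mu_n)+1/n)=V_i(\mu)$. Hence $(\varphi,\delta)$ pays at most $V_i(\mu)+2\varepsilon$, for every $\varepsilon>0$. □

## 4 A Game with Complaints

We now define the game $\Gamma$ and determine what happens in equilibrium when all reports are true.

Players 1 and 2 each hold a subset of $\mathbb N$ and output a number. Player 3 complains if the two outputs do not match. Player 1 complains if he can predict that the output of player 2 fails a linearity test. Any positive rate of complaints raises an alarm, which obliges players 1 and 2 to read off nearly the same coordinates of their sets. This behavior leaves too little to complain about. So in equilibrium there are no complaints, and the mediator must pass every test with the alarm off.

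### 4.1 The types

Nature draws the following independently:

- a *role*, main or test, each with probability $1/2$;
- $r\in R$ with law $m$, and uniform $x,S,U\in C$;
- uniform $j\in\{0,1,2,3\}$ and $\iota\in\{0,1\}$;
- $n\in\{0,1,2,\dots\}$, with probability $2^{-n-1}$.

Let $v_0=\{n\}$ if $n\ge1$, and $v_0=\varnothing$ if $n=0$. Let $v_1=U\cap S$, $v_2=U\setminus S$ and $v_3=U$. Put $(s_0,s_1,s_2,s_3)=(1,-1,-1,1)$. Player 3 has a single type. The other types are as follows, where $0\mathbb N=\varnothing$ and $1\mathbb N=\mathbb N$.

| role | $t_1$ | $t_2=(r',y)$ |
|---|---|---|
| main | $(r,x)$ | $(g_jr,\ x+\iota\mathbb N)$ |
| test | $(r,x,S,U,n)$ | $(r,\ x+v_j)$ |

Thus $T_1$ is a disjoint union of main types and test types, and $T_2=R\times C$. Let $\mathsf M$ and $\mathsf T$ be the events that the role is main and test, respectively. Let $\mathsf K=\mathsf M\cap\{j=0\}$.

Almost surely the four points $g_lr$ are distinct, and so are the four sets $v_l$. Hence $j$, and on $\mathsf M$ also $\iota$, agree almost surely with Borel functions of the true types. We use such functions in the payoffs. Notice that

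$$j\text{ is independent of }t_1,\qquad\text{and, given }\mathsf M,\ j\text{ is independent of }t_2.\tag{1}$$

Since $v_1$ and $v_2$ are disjoint, $(1-\chi_k(v_1))(1-\chi_k(v_2))=0$. Therefore, for $k\in\mathbb N$,

$$\sum_{l=0}^3s_l\,\chi_k(x+v_l)=-2\chi_k(x)\,\mathbf 1_{k=n}.\tag{2}$$

### 4.2 Alarms and outputs

Fix $\alpha=10^{-4}$, $\theta_k=2^{-k}$, $\varepsilon_k=\alpha\,8^{-k}$ and $\lambda_k=\alpha^4\,2^{-9k}$. Then

$$\varepsilon_k\le\frac{\theta_k}8,\qquad\sum_k\frac{\varepsilon_k}{\theta_k^2}=\alpha,\qquad\sum_k\frac{\sqrt{\lambda_k/\theta_k}}{\varepsilon_k}=\alpha.\tag{3}$$

An *alarm* is a sequence $Z\in[0,1]^{\mathbb N}$. It is compared with the thresholds $c_k(r)=\theta_k(1+r_k)$. Define

$$h_k(Z,r)=\min\Big\{1,\frac{(Z_k-c_k(r))^+}{\varepsilon_k}\Big\},\qquad\rho_k=h_k\prod_{l<k}(1-h_l),\qquad w(Z,r,y)=\sum_k\rho_k(Z,r)\chi_k(y).$$

We set $\rho_0=0$. We call $Z$ *active for $r$* if some $h_k(Z,r)$ equals $1$. Roughly, $w$ reads $y$ at the first index where the alarm exceeds its threshold. An output $b\in[-1,1]$ is tied to $w$ by the penalty

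$$\operatorname{pen}(Z,r,y,b)=\sum_{K\ge1}2^{-K}\Big(\Big|b-\sum_{k\le K}\rho_k\chi_k(y)\Big|-\prod_{k\le K}(1-h_k)\Big)^+ .$$

This function is bounded, Borel, nonnegative, and continuous in $(Z,b)$.

**Lemma 4.1.**

1. *The penalty vanishes if $b=w(Z,r,y)$ or $Z=0$. If $Z$ is active for $r$, it vanishes only for $b=w(Z,r,y)$.*
2. *$|w(X,r,y)-w(Y,r,y)|\le2\Lambda$, where $\Lambda=\sum_k|X_k-Y_k|/\varepsilon_k$.*
3. *$w(Z,r,y+\mathbb N)=-w(Z,r,y)$ and $\sum_ls_l\,w(Z,r,x+v_l)=-2\rho_n(Z,r)\chi_n(x)$.*

*Proof.* For 1, observe that $\sum_{k>K}\rho_k\le\prod_{k\le K}(1-h_k)$. The product equals $1$ if $Z=0$, and it is eventually $0$ if $Z$ is active.

For 2, take independent uniform $\omega_k\in[0,1]$. Then $\rho_k$ is the probability that $k$ is the first index with $\omega_k<h_k$. These first indices, possibly infinite, differ for $X$ and $Y$ with probability at most $\sum_k|h_k(X,r)-h_k(Y,r)|\le\Lambda$.

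Item 3 follows from the definition of $w$ and (2). □

### 4.3 The payoffs

Player 1 chooses $(X,b_1,\beta,\tau)$, player 2 chooses $(Y,b_2,\gamma)$, and player 3 chooses $\sigma\in\{0,1\}$. Here $X,Y$ are alarms, $b_1,b_2\in[-1,1]$ are outputs, $\beta,\gamma\in[-1,1]^4$ are bets on $j$, and $\tau\in[-1,1]$. Define

$$d=\big(\mathbf 1_{j=l}-\tfrac14\big)_{l=0}^3,\qquad\pi=\mathbf 1_{\mathsf T}\,\tau^2+\mathbf 1_{\mathsf K}\,\sigma,\qquad D=\mathbf 1_{\mathsf T}\Big(\frac{s_jb_2}2+\frac{\rho_n(Y,r)\chi_n(x)}4\Big).$$

The variable $\pi\in[0,1]$ is the *complaint*. With the quadratic score $\operatorname{sc}(z,z')=2\langle z,z'\rangle-|z|^2$, the payoffs are

$$\begin{aligned}
u_1&=\alpha\Big[\sum_k2^{-k}\operatorname{sc}(X_k,Y_k)+\operatorname{sc}(\beta,d)+\operatorname{sc}(\tau,D)-\operatorname{pen}(X,r,x,b_1)\Big]-\mathbf 1_{\mathsf M}\langle\gamma,d\rangle,\\
u_2&=\alpha\Big[\sum_k2^{-k}\operatorname{sc}\big(Y_k,(1-\lambda_k)X_k+\lambda_k\pi\big)+\mathbf 1_{\mathsf M}\operatorname{sc}(\gamma,d)-\operatorname{pen}(Y,r',y,b_2)\Big]-\langle\beta,d\rangle,\\
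u_3&=\mathbf 1_{\mathsf K}\,\sigma\,\big(\tfrac12-(-1)^\iota b_1b_2\big).
\end{aligned}$$

These are bounded, Borel, and continuous in the actions. So $\Gamma$ is a game in the sense of Def. 3.1.

### 4.4 There are no complaints in equilibrium

For the rest of the section, fix a u.m. communication equilibrium $\mu$ of $\Gamma$. Probabilities refer to truthful and obedient play. Let $\mathcal F_i$ be generated by the type of $i$, his recommendation, and the null sets. Put

$$q=\mathbb E\pi,\qquad B_1=\mathbb E|\beta|^2,\qquad B_2=\mathbb E[\mathbf 1_{\mathsf M}|\gamma|^2].$$

Our aim is to show that $q\le q/2$. We start with the consequences of obedience.

**Lemma 4.2.** *Almost surely both penalties vanish, and*

$$X_k=\mathbb E[Y_k\mid\mathcal F_1],\qquad\beta=\mathbb E[d\mid\mathcal F_1],\qquad\tau=\mathbb E[D\mid\mathcal F_1],$$

$$Y_k=\mathbb E[(1-\lambda_k)X_k+\lambda_k\pi\mid\mathcal F_2],\qquad\mathbb E[\mathbf 1_{\mathsf M}(d-\gamma)\mid\mathcal F_2]=0.$$

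*Proof.* The second argument of each score does not depend on the action of the player being scored. Neither does the last term of $u_1$ or of $u_2$. Player 1 can report truthfully, replace $X,\beta,\tau$ by the stated conditional expectations, and choose $b_1$ to make the new penalty zero. His gain is $\alpha$ times the expected penalty plus a positively weighted sum of mean squared errors. So all these terms vanish. The argument for player 2 is the same. His optimal bet is $\mathbb E[\mathbf 1_{\mathsf M}d\mid\mathcal F_2]/\Pr(\mathsf M\mid\mathcal F_2)$, with $0/0=0$. □

In particular $\tau=0$ on $\mathsf M$, and $q=\mathbb E\tau^2+\mathbb E[\mathbf 1_{\mathsf K}\sigma]$. The next lemma says that the two alarms nearly agree and that they are active whenever there is a complaint.

**Lemma 4.3.** *We have $\mathbb EX_k=\mathbb EY_k=q$, $\ \mathbb E(X_k-Y_k)^2\le\lambda_kq$, and $\mathbb E\Lambda^2\le\alpha^2q$. Almost surely on $\{\pi>0\}$, $X$ is active for $r$ and $Y$ is active for $r'$. Hence $b_1=w(X,r,x)$ and $b_2=w(Y,r',y)$ there.*

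*Proof.* Taking expectations in Lemma 4.2 gives the means. That lemma also gives $\mathbb E[X_kY_k]=\mathbb EX_k^2$ and $\mathbb EY_k^2=(1-\lambda_k)\mathbb EX_k^2+\lambda_k\mathbb E[Y_k\pi]$. Therefore

$$\mathbb E(X_k-Y_k)^2=\mathbb EY_k^2-\mathbb EX_k^2\le\lambda_kq.$$

The bound on $\Lambda$ follows from Minkowski's inequality and (3).

With the notation of Proposition 2.1, $Y_k=(1-\lambda_k)P_2P_1Y_k+\lambda_kP_2\pi$. Thus

$$Y_k=\lambda_k\sum_{N\ge0}(1-\lambda_k)^N(P_2P_1)^NP_2\pi.$$

Since $\lambda_k\to0$, both $Y_k$ and $X_k=P_1Y_k$ converge in $L^2$ to $\mathbb E[\pi\mid\mathcal F_1\cap\mathcal F_2]$. Along a subsequence they converge almost surely. The limit is almost surely positive on $\{\pi>0\}$, whereas $c_k+\varepsilon_k\le3\theta_k\to0$. So both alarms are active there. The last claim follows from Lemmas 4.1 and 4.2. □

The mediator could try to justify complaints by leaking $j$. Truthful reporting limits how much it can leak.

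**Lemma 4.4.** $B_1+B_2\le4\alpha q$.

*Proof.* Let player 1 or player 2 report a fixed type and set all components of his action to zero. His scores and his penalty vanish. By (1), the opponent's bet costs him zero in expectation. Hence $V_1(\mu),V_2(\mu)\ge0$. On the other hand, Lemmas 4.2 and 4.3 give

$$\begin{aligned}
V_1(\mu)&=\alpha\Big(\sum_k2^{-k}\mathbb EX_k^2+B_1+\mathbb E\tau^2\Big)-B_2\ \le\ \alpha(2q+B_1)-B_2,\\
V_2(\mu)&=\alpha\Big(\sum_k2^{-k}\mathbb EY_k^2+B_2\Big)-B_1\ \le\ \alpha(q+B_2)-B_1.
\end{aligned}$$

Adding these, $(1-\alpha)(B_1+B_2)\le3\alpha q$. □

We can now bound the complaints of player 1.

**Lemma 4.5.** $\mathbb E\tau^2\le2B_1+5\alpha^2q$.

*Proof.* On $\mathsf T$ define $z,z'\in[-1,1]^4$ by $z_l=s_lw(Y,r,x+v_l)$ and $z'_l=s_lw(X,r,x+v_l)$. On $\mathsf M$ set both to $0$. Where $\tau\ne0$ we have $\pi>0$, so Lemmas 4.3 and 4.1(3) give $D=\frac12\langle z,d\rangle$. The vector $\tau z'$ is $\mathcal F_1$-measurable. Hence

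$$\mathbb E\tau^2=\mathbb E[\tau D]=\tfrac12\mathbb E[\tau\langle z',\beta\rangle]+\tfrac12\mathbb E[\tau\langle z-z',d\rangle]\le\mathbb E\big[|\tau|\,|\beta|\big]+\tfrac32\mathbb E\big[|\tau|\Lambda\big].$$

Here we used $|z'|\le2$, $|z_l-z_l'|\le2\Lambda$ and $\sum_l|d_l|=3/2$. By Cauchy–Schwarz, $(\mathbb E\tau^2)^{1/2}\le\sqrt{B_1}+\frac32\alpha\sqrt q$. Squaring gives the claim. □

The complaints of player 3 need more work. They may be justified on the event

$$\mathsf B=\{0<h_k(X,r)<1\text{ for some }k\},$$

where $w$ mixes several coordinates and can be close to zero. To bring this about often, the mediator must adapt the alarm to $r$. The spectral gap shows that it cannot do so without leaking $j$.

**Lemma 4.6.** $\Pr(\mathsf K\cap\mathsf B)\le162(B_1+B_2)+304\alpha q$.

*Proof.* Fix $K$, and let $\mathsf B_K$ be defined like $\mathsf B$ with $k\le K$. It suffices to prove the bound for $\mathsf B_K$.

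*Step 1: discretization.* Enlarge the probability space by uniform variables $\omega_1,\dots,\omega_K\in[0,1]$, independent of each other and of everything else. Give an alarm $Z$ the label

$$L(Z)=\big(\lfloor\max(Z_k,\theta_k/2)/\varepsilon_k+\omega_k\rfloor\big)_{k\le K}.$$

There are finitely many labels. Markov's inequality gives $\Pr(X_k>\theta_k/2)\le2q/\theta_k$, and likewise for $Y_k$. By Cauchy–Schwarz, Lemma 4.3 and (3),

$$\Pr(L(X)\ne L(Y))\le\sum_k\frac{\mathbb E\big[|X_k-Y_k|\,\mathbf 1_{\max(X_k,Y_k)>\theta_k/2}\big]}{\varepsilon_k}\le\sum_k\frac{\sqrt{\lambda_kq}\,\sqrt{4q/\theta_k}}{\varepsilon_k}\le2\alpha q.\tag{4}$$

*Step 2: the label hardly depends on $r$.* All densities and norms below refer to counting measure on the labels times $m$. Restrict the probability to the event $\mathsf M\cap\{j=l\}$, without normalizing. Let $f_l$ be the resulting density of $(L(X),r)$, and $f'_l$ that of $(L(Y),r')$. Put $f=\frac14\sum_lf_l$.

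On $\mathsf M$, the conditional expectation of $d_l$ given $(L(X),r)$ is $(f_l-f)/(4f)$. By Lemma 4.2, this is also the conditional expectation of $\beta_l$. Jensen's inequality yields

$$\big\|\sqrt{f_l}-\sqrt f\big\|^2\le\int\frac{(f_l-f)^2}{f}\le4\,\mathbb E\beta_l^2 .$$

Consequently $\|\sqrt{f_l}-\sqrt{f_0}\|\le3\sqrt{B_1}$. The same argument with $\gamma$ gives $\|\sqrt{f'_l}-\sqrt{f'_0}\|\le3\sqrt{B_2}$.

On $\mathsf M\cap\{j=l\}$ we have $r'=g_lr$. So the density of $(L(Y),r)$ on this event is $f'_l\circ g_l$, where $g_l$ acts on the second variable. By (4), its $L^1$ distance from $f_l$ is at most $4\alpha q$. Hence $\|\sqrt{f_l}-\sqrt{f'_l}\circ g_l\|\le2\sqrt{\alpha q}$, also for $l=0$.

Let $\Phi=\sqrt{f_0}$. Passing through $\sqrt{f_l}$, $\sqrt{f'_l}\circ g_l$ and $\sqrt{f'_0}\circ g_l$, we obtain

$$\|\Phi-\Phi\circ g_l\|\le3\sqrt{B_1}+3\sqrt{B_2}+4\sqrt{\alpha q}.$$

Put $\bar\Phi(\zeta)=\int\Phi(\zeta,r)\,m(dr)$. Proposition 2.2, applied for each label $\zeta$, gives

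$$\|\Phi-\bar\Phi\|^2\le81(B_1+B_2)+144\alpha q.\tag{5}$$

*Step 3: a fixed label is rarely near a threshold.* Let $W$ be the set of pairs $(\zeta,r)$ such that $|\varepsilon_k\zeta_k-c_k(r)|\le2\varepsilon_k$ for some $k\le K$. On $\mathsf B_K$ we have $(L(X),r)\in W$.

For fixed $\zeta$ and $k$, the set of such $r$ has measure at most $4\varepsilon_k/\theta_k$. It is empty unless $\varepsilon_k\zeta_k\ge\theta_k-2\varepsilon_k$. For $\zeta=L(X)$, this last condition implies $X_k>\theta_k/2$, because $\theta_k-3\varepsilon_k>\theta_k/2$. Moreover $\bar\Phi(\zeta)^2\le\Pr(L(X)=\zeta)$. Therefore

$$\|\bar\Phi\,\mathbf 1_W\|^2\le\sum_k\frac{4\varepsilon_k}{\theta_k}\cdot\frac{2q}{\theta_k}\le8\alpha q.$$

Finally, $\Pr(\mathsf K\cap\mathsf B_K)\le\|\Phi\mathbf 1_W\|^2\le2\|\Phi-\bar\Phi\|^2+2\|\bar\Phi\mathbf 1_W\|^2$, and (5) gives the bound. □

**Theorem 4.7.** *In every u.m. communication equilibrium of $\Gamma$ we have $q=0$. Moreover, $u_1=0$ almost surely and $\mathbb E[(-1)^\iota b_1b_2\mid\mathsf K]\ge\frac12$.*

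*Proof.* On $\mathsf K\cap\{\sigma=1\}$ we have $r'=r$ and $\pi=1$. So $b_1=w(X,r,x)$ and $(-1)^\iota b_2=w(Y,r,x)$ there. If in addition $\mathsf B$ fails, then $|b_1|=1$, and hence $(-1)^\iota b_1b_2\ge1-2\Lambda$. It follows that

$$u_3\le\mathbf 1_{\mathsf K}\,\sigma\,\big(-\tfrac12+2\Lambda+2\cdot\mathbf 1_{\mathsf B}\big).$$

Player 3 can secure $0$, so $\mathbb Eu_3\ge0$. Also $\mathbb E[\mathbf 1_{\mathsf K}\sigma\Lambda]\le\sqrt q\cdot\alpha\sqrt q$. Thus $\mathbb E[\mathbf 1_{\mathsf K}\sigma]\le4\alpha q+4\Pr(\mathsf K\cap\mathsf B)$. With Lemmas 4.4, 4.5 and 4.6,

$$q\le650(B_1+B_2)+1221\alpha q\le3821\alpha q\le q/2 .$$

Hence $q=0$. Then $X$, $Y$, $\tau$, $\beta$ and $\mathbf 1_{\mathsf M}\gamma$ vanish almost surely, and so do $u_1$ and $u_3$. The last inequality of the statement holds because player 3 does not gain by always playing $\sigma=1$. □

## 5 Nonexistence and Independence

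We now turn to false reports. A test type earns nothing in equilibrium, so he must also earn nothing by posing as a main type. This forces linear equations on the mediator, and they have no Borel solution.

### 5.1 From a mediator to a mean

Let $\mu$ be a u.m. communication equilibrium of $\Gamma$. Let $c(r,x,y)$ be the expectation of $b_1b_2$ when player 1 reports the main type $(r,x)$ and player 2 reports $(r,y)$. Define

$$H(\xi)=\int_R\int_Cc(r,x,x+\xi)\,dx\,m(dr),\qquad\xi\in C.$$

The function $H$ is bounded and u.m., and it is Borel if $\mu$ is. By Theorem 4.7,

$$H(\varnothing)-H(\mathbb N)\ge1.\tag{6}$$

The strength of the next lemma is that $\xi$ may depend on $(S,U)$ in any way.

**Lemma 5.1.** *Let $(S,U,\xi)$ be a random element of $C^3$ such that $(S,U)$ is uniform. For every $n\ge0$, almost surely $\sum_ls_lH(\xi+v_l)=0$.*

*Proof.* Let the main types of player 1 comply. They contribute zero to his payoff. Let each test type privately draw $\xi$ from its conditional law given $(S,U)$ and report the main type $(r,x+\xi)$. By Theorem 4.7, no choice of actions after this report yields a positive expected payoff. We use two such choices, for small $\varepsilon>0$.

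First, let the test types play $X=(\varepsilon,\varepsilon,\dots)$, $b_1=w(X,r,x)$, $\beta=0$ and $\tau=0$. The payoff is

$$\alpha\,\mathbb E\Big[\mathbf 1_{\mathsf T}\Big(2\varepsilon\sum_k2^{-k}Y_k-\varepsilon^2\Big)\Big].$$

Letting $\varepsilon\to0$ shows that $Y=0$ almost surely on $\mathsf T$ after these reports. Hence $D=s_jb_2/2$ on $\mathsf T$.

Second, let $\hat b_1$ be the recommended output, and let $\psi(S,U,n,\xi)\in[-1,1]$ be Borel. Let the test types play $\tau=\varepsilon\psi\hat b_1$ and set all other components to zero. The payoff is at least $\alpha\big(\varepsilon\,\mathbb E[\mathbf 1_{\mathsf T}\psi s_j\hat b_1b_2]-\varepsilon^2\big)$. So $\mathbb E[\mathbf 1_{\mathsf T}\psi s_j\hat b_1b_2]\le0$.

Given $\mathsf T$ and $(S,U,n,\xi,j)$, the report $(r,x+\xi)$ has law $m\times$ uniform, and $y=(x+\xi)+(\xi+v_j)$. The conditional expectation of $\hat b_1b_2$ is therefore $H(\xi+v_j)$. Averaging over $j$ gives

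$$\mathbb E\Big[\psi\sum_ls_lH(\xi+v_l)\Big]\le0.$$

Choose $\psi$ almost surely equal to the sign of the sum. Since every $n$ has positive probability, the lemma follows. □

**Lemma 5.2.** *The function $\nu(I)=H(\varnothing)-H(I)$ is finitely additive, vanishes on singletons, and satisfies $\nu(\mathbb N)\ge1$.*

*Proof.* The last claim is (6). Apply Lemma 5.1 with $\xi=\varnothing$, once for $n\ge1$ and once for $n=0$, and subtract. This gives $\nu(\{n\})=0$.

For additivity, write

$$\partial_{P,Q}(\xi)=H(\xi)-H(\xi+P)-H(\xi+Q)+H(\xi+P+Q).$$

Work on the probability space of a uniform pair $(S,U)$. Call a random pair $(P,Q)$ *good* if $\partial_{P,Q}(\xi)=0$ almost surely for every random element $\xi$ of $C$ on this space. We have

$$\partial_{P+P',Q}(\xi)=\partial_{P,Q}(\xi)+\partial_{P',Q}(\xi+P).$$

So if $(P,Q)$ and $(P',Q)$ are good, then $(P+P',Q)$ is good. The same holds in the second coordinate. By Lemma 5.1 with $n=0$, the pair $(U'\cap S',U'\setminus S')$ is good whenever $(S',U')$ is uniform.

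Fix disjoint $I,J\in C$, and let $S'$ be one of $S$, $S+I$, $S+J$, $S+I+J$. Put $P=I\cap S'$ and $Q=J\setminus S'$. The pair $(S',U')$ is uniform for each $U'\in\{U,\ U+P,\ U+Q,\ U+P+Q\}$. Hence the four pairs in

$$\{U\cap S',\ (U\cap S')+P\}\times\{U\setminus S',\ (U\setminus S')+Q\}$$

are good. Adding in each coordinate shows that $(P,Q)$ is good.

As $S'$ runs over its four values, $(P,Q)$ runs over $\{I\cap S,\ I\setminus S\}\times\{J\cap S,\ J\setminus S\}$. Adding again shows that $(I,J)$ is good. Thus $\partial_{I,J}(\varnothing)=0$, which says that $\nu(I\cup J)=\nu(I)+\nu(J)$. □

### 5.2 Borel mediators

**Theorem 5.3.** *The game $\Gamma$ has no Borel communication equilibrium.*

*Proof.* For a Borel equilibrium, the function $\nu$ of Lemma 5.2 would be Borel. This contradicts Proposition 2.3. □

In particular, $\Gamma$ has no correlated equilibrium in the sense of Def. 3.3. So the existence statements of Cotter (1991a) and Stinchcombe (2011) cannot hold in general for an independent device and strategies that are measurable for the product $\sigma$-algebra.

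The dimension of the action spaces is immaterial. Both $A_1$ and $A_2$ are Hilbert cubes, so each is the image of $[0,1]$ under a continuous map with a Borel right inverse. Compose the payoffs with these maps. Mediators and deviations then transfer in both directions. Hence Theorems 5.3 and 5.4 also hold for a game with action sets $[0,1]$, $[0,1]$ and $\{0,1\}$.

### 5.3 Universally measurable mediators

**Theorem 5.4.** *The game $\Gamma$ has a u.m. communication equilibrium if and only if there is a u.m. mean.*

*Proof.* ($\Rightarrow$) This follows from Lemma 5.2 and Proposition 2.3(ii).

($\Leftarrow$) Let $\nu$ be a u.m. mean. Let $\hat x$ and $\hat y$ be the reported values of $x$ and $y$. The mediator recommends $(b_1,b_2)=(e,e')\in\{-1,1\}^2$ with probability

$$\nu\{k:\chi_k(\hat x)=e,\ \chi_k(\hat y)=e'\},$$

and it recommends zero for every other component. This mediator is u.m., and compliance pays zero to everyone.

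Player 3 cannot gain, since $(-1)^\iota b_1b_2=1$ on $\mathsf K$. The law of the recommendation to player 1 or player 2 depends only on his own report. By (1), a deviator's score for betting on $j$ therefore has expectation at most zero. His alarm scores are at most zero, the penalty can only hurt him, and the opponent's bet is zero.

It remains to consider $\operatorname{sc}(\tau,D)$. For every test type, every report and every $e$, equation (2) gives

$$\int_{\{k\,:\,\chi_k(\hat x)=e\}}\ \sum_ls_l\chi_k(x+v_l)\ \nu(dk)=0,$$

because $\nu$ vanishes on singletons. So $D$ has conditional expectation zero given the type, the report and the recommendation of player 1. Hence this score also has expectation at most zero. □

**Corollary 5.5.** *If ZFC is consistent, it neither proves nor refutes that every game has a u.m. communication equilibrium. The same holds for the statement that $\Gamma$ has one.*

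*Proof.* Both statements follow from the continuum hypothesis, by Theorems 2.1(i) and 3.2. Both fail when there is no u.m. mean, by Theorem 5.4. That situation is consistent by Theorem 2.1(ii). □

## 6 Concluding remarks

We have shown that mediation does not guarantee the existence of equilibria in Bayesian games with compact action sets and continuous payoffs. Approximate equilibria always exist. Exact Borel equilibria need not exist, and the general existence of exact universally measurable equilibria is undecidable in ZFC.

The obstruction differs from those of Simon (2003) and Hellman (2014). In their games, equilibrium behavior cannot be measurable under the prior. In $\Gamma$, the behavior after true reports causes no difficulty: a u.m. mediator agrees almost everywhere with a Borel one. What cannot be made Borel is the response to all the lies that a player might tell. Theorem 3.2 shows that any counterexample constructed in ZFC must share this feature under the continuum hypothesis.

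Our construction uses three players, two of whom have a continuum of actions. We do not know whether Borel communication equilibria always exist with two players, or when all action sets are finite. Theorems 3.1 and 3.2 apply to both cases.
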